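\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\ulin}{u_{\mathrm{lin}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}{\langle\nabla\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Final states for the cubic-quintic NLS]{The final-state problem for the cubic-quintic NLS via local conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Killip, Murphy, and Visan on the equation
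$$
(i\partial_t+\Delta)\psi=(|\psi|^2-1)(|\psi|^2-1+\gamma)\psi
$$
on $\R^3$, with $\psi\to1$ at spatial infinity: every finite-energy solution of the linearization about $\psi\equiv1$ is the asymptotic state of a global nonlinear solution. The argument is the same for all $\gamma\in(0,1)$, and so removes the smallness hypothesis previously imposed when $\gamma<\frac23$.

The main point is that the density and the momentum solve the linearized equation up to the divergence of a tensor that is bounded in $L^1_x$. This replaces the normal form and the non-resonance analysis of earlier work. No profile decomposition is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cubic-quintic nonlinear Schr\"odinger equation (NLS) on a constant background,
\begin{equation}\label{eq:psi}
(i\partial_t+\Delta)\psi=(|\psi|^2-1)(|\psi|^2-1+\gamma)\psi,\qquad \lim_{|x|\to\infty}\psi(t,x)=1,
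\end{equation}
where $(t,x)\in\R\times\R^3$ and $\gamma\in(0,1)$. Up to rescaling, this covers all nonlinearities $\alpha_1\psi-\alpha_3|\psi|^2\psi+\alpha_5|\psi|^4\psi$ with $\alpha_j>0$ and $\alpha_3^2>4\alpha_1\alpha_5$, when the background is the stable non-zero equilibrium. See \cite{KMV} for this reduction and for the physical origins of the model.

Put $\psi=1+u=1+u_1+iu_2$ and let $q=q(u):=|\psi|^2-1=2u_1+|u|^2$. Then
\begin{equation}\label{eq:u}
(i\partial_t+\Delta)u=F(u):=(\gamma q+q^2)(1+u).
\end{equation}
The associated energy is
$$
E(u)=\int_{\R^3}\tfrac12|\nabla u|^2+\tfrac\gamma4q^2+\tfrac16q^3\,dx.
$$
As $q$ ranges over $[-1,\infty)$, the potential energy density is non-negative only when $\gamma\geq\frac23$. Following \cite{Gerard, GNT:3d, KMV}, we work in the metric space
\begin{gather*}
\E:=\{u\in\dot H^1_x(\R^3):q(u)\in L^2_x(\R^3)\},\\
d_\E(u,v)^2:=\|u-v\|_{\dot H^1_x}^2+\|q(u)-q(v)\|_{L^2_x}^2,
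\end{gather*}
and abbreviate $\|u\|_\E:=d_\E(u,0)$.

Linearizing \eqref{eq:u} at zero gives
\begin{equation}\label{eq:lin}
(i\partial_t+\Delta)w=2\gamma w_1.
\end{equation}
The propagator for this equation is $L(t):=V^{-1}e^{-itH}V$, where
$$
\jb:=\sqrt{2\gamma-\Delta},\quad H:=|\nabla|\jb,\quad U:=|\nabla|\jb^{-1},\quad Vw:=w_1+iUw_2.
$$
It is a group of isometries of the real Hilbert space
$$
X:=H^1_{\mathrm{real}}+i\dot H^1_{\mathrm{real}},\qquad \|w\|_X^2:=\|\nabla w\|_{L^2_x}^2+2\gamma\|w_1\|_{L^2_x}^2=\|\jb Vw\|_{L^2_x}^2.
$$

We will prove the following.

\begin{theorem}\label{T:main}
Let $\gamma\in(0,1)$ and $u_+\in X$, and set $\ulin(t):=L(t)u_+$. Then \eqref{eq:u} has a global solution $u\in C(\R;\E)$ satisfying both
\begin{equation}\label{E:H1}
\lim_{t\to\infty}\|u(t)-\ulin(t)\|_{\dot H^1_x}=0
\end{equation}
and
\begin{equation}\label{E:E}
\lim_{t\to\infty}d_\E\bigl(u(t),\,\ulin(t)-\gamma\jb^{-2}|\ulin(t)|^2\bigr)=0.
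\end{equation}
\end{theorem}

\begin{remark}
For $\gamma\geq\frac23$, and for small $u_+$ when $\gamma<\frac23$, this is the main result of Killip, Murphy, and Visan \cite[Theorem~1.1]{KMV}. The case of large $u_+$ and $\gamma<\frac23$ appears to be new. As in their theorem, no uniqueness is asserted. We do not revisit their second theorem, which gives uniqueness under additional decay hypotheses.
\end{remark}

Let us recall how results of this kind have been obtained. For short-range gauge-invariant NLS, Nakanishi \cite{Nak} matched a nonlinear solution to the linear wave at a large time and took a weak limit as that time tends to infinity. The dispersive estimate shows that the limit has the prescribed scattering state in the weak sense, and conservation laws then give convergence in norm.

A non-zero background creates quadratic and cubic terms in $u_2$. The energy places $u_2$ only in $L^6_x$, which is too little decay for a direct use of the dispersive estimate. Gustafson, Nakanishi, and Tsai \cite{GNT:3d} overcame this for the Gross--Pitaevskii equation. They construct and invert a quadratic normal form, and then exploit a non-resonance in the cubic terms. See also \cite{NY} for randomized final states.

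The proof in \cite{KMV} adapts this scheme to \eqref{eq:u}. Besides the normal form and its inverse, it uses integration by parts in time with Coifman--Meyer commutator bounds, and an energy decoupling to deal with the cubic term in $E$. To take the weak limit in the presence of the energy-critical term, it establishes continuity of the flow in the weak topology, by means of linear and nonlinear profile decompositions. The sequel \cite{KMV2} treats the initial-value problem for small localized data. We know of no other proof of the final-state theorem.

Our proof starts from the local conservation laws. With $J:=\Im(\bar\psi\nabla\psi)$, these take the form
\begin{equation}\label{E:laws}
\partial_t\tfrac q2=-\nabla\cdot J,\qquad \partial_tJ=-\nabla\jb^2\tfrac q2-\nabla\cdot\Sigma,
\end{equation}
where $|\Sigma|\lesssim|\nabla u|^2+q^2+|q|^3$. On the other hand, \eqref{eq:lin} says that
\begin{equation}\label{E:linlaws}
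\partial_tw_1=-\nabla\cdot\nabla w_2,\qquad \partial_t\nabla w_2=-\nabla\jb^2w_1.
\end{equation}
Thus $(\frac q2,J)$ solves the same system as $(w_1,\nabla w_2)$, except for the term $\nabla\cdot\Sigma$. The energy norm controls $\Sigma$ in $L^1_x$, and a dense set of linear waves decay in $L^\infty_x$ at the integrable rate $t^{-3/2}$. Hence the pairing of $(\frac q2,J)$ with such a wave is almost conserved at large times. That pairing is essentially the cross term in
\begin{equation}\label{E:D}
D(u,w)^2:=\|\nabla(u-w)\|_{L^2_x}^2+\tfrac\gamma2\|q(u)-2w_1\|_{L^2_x}^2,\qquad u\in\E,\ w\in X.
\end{equation}
Combining this with conservation of energy, we show in Proposition~\ref{P:stable} that if $D$ is small at one late time, then it is small at all late times. The term $\int q^3$ contributes only $O(D^3)$ and a decaying error, so its sign is irrelevant. Theorem~\ref{T:main} then follows by passing to a weak limit.

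That passage is elementary. The nonlinearity has degree five, and bounded sets in $\dot H^1_x$ are precompact in $L^5_{\loc}$, so the limit solves the equation. It is continuous in time because a local-in-time $L^4_tL^\infty_x$ bound survives by Fatou's lemma. This bound comes from the theorem of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} on the quintic NLS, on which \cite{KMV} also relies. Beyond textbook material, our only other inputs are the Strichartz inequality for $e^{it\Delta}$ and stationary phase. No result of \cite{GNT:3d, KMV, KOPV} is assumed.

Several of the ideas have precedents. Reading the fluid equations as a linear wave equation forced by a stress tensor is Lighthill's acoustic analogy \cite{Lighthill}; hydrodynamic variables are used to compare Gross--Pitaevskii solutions with linear waves in \cite{BDS}. The quantity $D^2$ is a relative of the modulated energies of Brenier \cite{Brenier} and of Lin and Zhang \cite{LinZhang}. Constructing a solution from estimates that are uniform backward in time, followed by compactness, goes back to Merle \cite{Merle}; see also \cite{Martel, Nak}. What we add is the observation that these tools apply to the final-state problem at the level of the energy space.

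Section~\ref{S:notation} fixes notation and records three elementary lemmas. Section~\ref{S:global} treats smooth solutions and their weak limits. The main estimate is in Section~\ref{S:stable}, and Section~\ref{S:proof} deduces Theorem~\ref{T:main} from it.

\section{Notation and useful lemmas}\label{S:notation}

\subsection{Some notation}
The constant implicit in $A\lesssim B$ may depend on $\gamma$; any further dependence is shown by a subscript. We abbreviate $\|f\|_r:=\|f\|_{L^r_x(\R^3)}$, sum over repeated indices, and realize $\dot H^1_x$ as $\{f\in L^6_x:\nabla f\in L^2_x\}$. The Sobolev inequality $\|f\|_6\lesssim\|\nabla f\|_2$ is used without comment.

Solutions of \eqref{eq:u} are understood in the sense of Duhamel's formula
\begin{equation}\label{E:duhamel}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds.
\end{equation}
We call a solution \emph{smooth} if it is a $C^1$ function of time with values in $H^k_x$ for every $k$. Smooth solutions conserve $E$.

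\subsection{Linear estimates}
For an interval $I$, let
$$
\|f\|_{\dot S^1(I)}:=\|\nabla f\|_{L^\infty_tL^2_x(I\times\R^3)}+\|\nabla f\|_{L^2_tL^6_x(I\times\R^3)}.
$$
For $t_0\in I$, the Strichartz inequality \cite{KeelTao} gives
\begin{equation}\label{E:strichartz}
\|f\|_{\dot S^1(I)}\lesssim\|\nabla f(t_0)\|_2+\|\nabla(i\partial_t+\Delta)f\|_{L^1_tL^2_x(I\times\R^3)}.
\end{equation}
By Gagliardo--Nirenberg and H\"older, $\|f\|_\infty^2\lesssim\|f\|_6\|\nabla f\|_6$ and $\|\nabla f\|_3^2\leq\|\nabla f\|_2\|\nabla f\|_6$. Therefore
\begin{equation}\label{E:L4}
\|f\|_{L^4_tL^\infty_x(I\times\R^3)}+\|\nabla f\|_{L^4_tL^3_x(I\times\R^3)}\lesssim\|f\|_{\dot S^1(I)}.
\end{equation}

We need quantitative decay for $L(t)$ only on the dense subspace
$$
X_0:=\{\varphi:\widehat\varphi\in C_c^\infty(\R^3\setminus\{0\})\}\subset X.
$$
It consists of Schwartz functions and is preserved by $V^{\pm1}$ and $L(t)$. Sharper forms of the next lemma may be found in \cite{GNT:dd}.

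\begin{lemma}[Dispersion]\label{L:decay}
For $\varphi\in X_0$, $2\leq r\leq\infty$, and any multi-index $\alpha$,
\begin{equation}\label{E:decay}
\|\partial_x^\alpha L(t)\varphi\|_r\lesssim_{\varphi,\alpha}t^{-(\frac32-\frac3r)}\qtq{for}t\geq1.
\end{equation}
For every $u_+\in X$ we have $\|L(t)u_+\|_6\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The symbol of $H$ is $\omega(|\xi|)$, where $\omega(\rho)=\rho\sqrt{2\gamma+\rho^2}$. At $|\xi|=\rho>0$, its Hessian has eigenvalues
$$
\omega''(\rho)=\frac{6\gamma\rho+2\rho^3}{(2\gamma+\rho^2)^{3/2}}>0\qtq{and}\frac{\omega'(\rho)}{\rho}=\frac{2\gamma+2\rho^2}{\rho(2\gamma+\rho^2)^{1/2}}>0.
$$
By stationary phase \cite[Ch.~VIII]{Stein}, $\|e^{-itH}f\|_\infty\lesssim_ft^{-3/2}$ for $f\in X_0$. Interpolating with conservation of the $L^2_x$-norm, and taking $f=\partial^\alpha V\varphi$ and $f=\partial^\alpha U^{-1}V\varphi$, we obtain \eqref{E:decay}. The last claim follows by density, since $\|L(t)(u_+-\varphi)\|_6\lesssim\|u_+-\varphi\|_X$.
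\end{proof}

\subsection{Estimates in the energy space}
By its definition \eqref{E:D}, $D(u,w)$ is the $L^2_x$ distance between $(\nabla u,\sqrt{\gamma/2}\,q(u))$ and $(\nabla w,\sqrt{2\gamma}\,w_1)$. Consequently, for $u,\tilde u\in\E$ and $w,\tilde w\in X$,
\begin{align}
D(u,\tilde w)&\leq D(u,w)+\|w-\tilde w\|_X,\label{E:tri1}\\
\|u\|_\E&\lesssim D(u,w)+\|w\|_X,\label{E:tri2}\\
d_\E(u,\tilde u)&\lesssim D(u,w)+D(\tilde u,w).\label{E:tri3}
\end{align}

The next lemma controls the cubic part of the energy. It is important that the constant does not depend on $w$.

\begin{lemma}\label{L:cubic}
For $u\in\E$ and $w\in X$,
$$
\|q(u)\|_3^3\lesssim D(u,w)^3+D(u,w)^6+\|w_1\|_3^3+\|w\|_6^6.
$$
In particular, taking $w=0$, we have $\|q(u)\|_3^3\lesssim\|u\|_\E^3+\|u\|_\E^6$.
\end{lemma}

\begin{proof}
Let $f:=q(u)-2w_1$ and $g:=2(u_1-w_1)$, so that $f=g+|u|^2$. At each point, either $|f|\leq2|g|$ or $|f|\leq2|u|^2$. Thus $|f|^3\lesssim|f|^{3/2}|g|^{3/2}+|u|^6$, and H\"older's inequality gives
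$$
\|f\|_3^3\lesssim\|f\|_2^{3/2}\|g\|_6^{3/2}+\|u\|_6^6.
$$
To finish, note that $\|f\|_2+\|g\|_6\lesssim D(u,w)$ and $\|u\|_6\lesssim D(u,w)+\|w\|_6$.
\end{proof}

The quadratic correction in \eqref{E:E} originates in \cite{GNT:3d}. It plays no role in our analysis of the dynamics and enters only through the following computation, a version of which appears in \cite{KMV}.

\begin{lemma}\label{L:correction}
Let $w\in X$ and $b:=\gamma\jb^{-2}|w|^2$. Then $w-b\in\E$ and
$$
D(w-b,w)\lesssim\bigl(\|w\|_X+\|w\|_X^3\bigr)\|w\|_6.
$$
\end{lemma}

\begin{proof}
The operator $\jb^{-2}$ maps $L^3_x$ into $L^3_x\cap L^6_x$, and $L^{3/2}_x\subset H^{-1}_x$. Hence
$$
\|b\|_3+\|b\|_6\lesssim\|w\|_6^2\qtq{and}\|\nabla b\|_{H^1_x}\lesssim\bigl\|\nabla|w|^2\bigr\|_{3/2}\lesssim\|\nabla w\|_2\|w\|_6.
$$
As $b$ is real and $|w|^2-2b=-\gamma^{-1}\Delta b$, we have
$$
q(w-b)-2w_1=-\gamma^{-1}\Delta b+b\,(b-2w_1).
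$$
Therefore $D(w-b,w)\lesssim\|\nabla b\|_{H^1_x}+\|b\|_3(\|b\|_6+\|w\|_6)$, which gives the claim.
\end{proof}

\section{Global solutions and their weak limits}\label{S:global}

We only need to solve the Cauchy problem for Schwartz data, but with bounds that depend solely on the energy norm. These will be derived from the following result.

\begin{theorem}[Quintic NLS, \cite{CKSTT}]\label{T:CKSTT}
If $v_0\in\dot H^1_x(\R^3)$ and $\|\nabla v_0\|_2\leq B$, then there is a global solution $v\in C(\R;\dot H^1_x)$ of $(i\partial_t+\Delta)v=|v|^4v$ with $v(0)=v_0$ and $\|v\|_{\dot S^1(\R)}\lesssim_B1$.
\end{theorem}

The perturbative argument below is that of \cite{TVZ, KOPV}. The idea of restoring coercivity by adding a term to $E$ and applying Gronwall's inequality is also from \cite{KOPV}. The term added there is $\int u_1^2$, which is not controlled by $\|u\|_\E$; we use the negative part of $q$ instead.

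\begin{proposition}[Smooth solutions]\label{P:global}
Given $t_0\in\R$ and a Schwartz function $u_0$, there is a global smooth solution $u$ of \eqref{eq:u} with $u(t_0)=u_0$. Moreover, if $I$ is a compact interval and $u$ is a smooth solution on $I$ with $\|u(t_*)\|_\E\leq A$ for some $t_*\in I$, then
\begin{equation}\label{E:apriori}
\sup_{t\in I}\|u(t)\|_\E+\|u\|_{L^4_tL^\infty_x(I\times\R^3)}\leq C(A,|I|),
\end{equation}
where $C$ is non-decreasing in both arguments.
\end{proposition}

\begin{proof}
For $k\geq2$ the space $H^k_x$ is an algebra, and
$$
\|F(u)\|_{H^k_x}\lesssim_k(1+\|u\|_\infty^4)\|u\|_{H^k_x}.
$$
Picard iteration and Gronwall's inequality thus give a smooth local solution, which continues for as long as its $L^4_tL^\infty_x$-norm stays finite. So it suffices to prove \eqref{E:apriori}.

We begin with the energy norm. Let $q_-:=\min\{q,0\}$. Since $q\geq-1$, we have $q^3+q_-^2\geq0$, and so
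$$
K(t):=E(u)+\tfrac16\int q_-^2\,dx\geq\tfrac12\|\nabla u\|_2^2+\tfrac\gamma4\|q\|_2^2.
$$
From the equation, $\partial_tq=-2\nabla\cdot J$ with $J=\Im(\bar\psi\nabla\psi)$. Moreover,
\begin{equation}\label{E:polar}
\bar\psi\nabla\psi=\tfrac12\nabla q+iJ,
\end{equation}
which implies $|\nabla q||J|\leq|\psi|^2|\nabla u|^2$. As $|\psi|<1$ on $\{q<0\}$, we obtain
$$
|K'(t)|=\tfrac23\Bigl|\int_{\{q<0\}}\nabla q\cdot J\,dx\Bigr|\leq\tfrac23\|\nabla u\|_2^2\leq\tfrac43K(t).
$$
By Lemma~\ref{L:cubic}, $K(t_*)\lesssim A^2+A^6$. Gronwall's inequality now yields $\|u(t)\|_\E\leq B$ on $I$, for some $B=B(A,|I|)$.

By \eqref{E:L4}, it remains to show that $\|u\|_{\dot S^1(I')}\lesssim_B1$ for each $I'=[t_1,t_2]\subset I$ whose length is at most some $\tau(B)\in(0,1]$. Write $F(u)=|u|^4u+R(u)$, where $R$ is a polynomial of degree four in $u$ and $\bar u$. Let $v$ be the solution from Theorem~\ref{T:CKSTT} with $v(t_1)=u(t_1)$, and put $h:=u-v$.

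Suppose that $\|h\|_{\dot S^1(I')}\leq1$, so that $\|u\|_{\dot S^1(I')}\lesssim_B1$. Pointwise,
$$
|\nabla(i\partial_t+\Delta)h|\lesssim|u|^4|\nabla h|+(|u|+|v|)^3|\nabla v||h|+(1+|u|^3)|\nabla u|.
$$
Placing $h$ in $L^6_x$ in the middle term, we find
\begin{equation}\label{E:h}
\|\nabla(i\partial_t+\Delta)h\|_2\lesssim m(t)\|\nabla h\|_2+B(1+\|u\|_\infty^3),
\end{equation}
where $m:=(\|u\|_\infty+\|v\|_\infty+\|\nabla v\|_3)^4$. By \eqref{E:L4} and H\"older,
$$
\int_{I'}m\,dt\lesssim_B1\qtq{and}\int_{I'}(1+\|u\|_\infty^3)\,dt\lesssim_B\tau^{1/4}.
$$
Since $h(t_1)=0$, Duhamel's formula and Gronwall's inequality give $\|\nabla h(t)\|_2\lesssim_B\tau^{1/4}$ on $I'$. Inserting this into \eqref{E:h} and using \eqref{E:strichartz}, we get $\|h\|_{\dot S^1(I')}\lesssim_B\tau^{1/4}$. Hence $\|h\|_{\dot S^1(I')}\leq\frac12$ if $\tau=\tau(B)$ is small. A continuity argument in $t_2$ removes the supposition and completes the proof.
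\end{proof}

\begin{corollary}[Weak limits]\label{C:limit}
Let $u^n$ be global smooth solutions of \eqref{eq:u} with $\sup_n\|u^n(t_*)\|_\E<\infty$ for some $t_*\in\R$. Then there is a global solution $u\in C(\R;\E)$ such that, along a subsequence,
\begin{equation}\label{E:weak}
\nabla u^n(t)\rightharpoonup\nabla u(t)\qtq{and}q(u^n(t))\rightharpoonup q(u(t))
\end{equation}
weakly in $L^2_x$ for every $t\in\R$.
\end{corollary}

\begin{proof}
On each compact interval $I$, \eqref{E:apriori} holds uniformly in $n$. As $|F(u)|\lesssim|u|+|u|^5$, the functions $F(u^n(t))$ are bounded in $L^6_x+L^{6/5}_x$ for $t\in I$. Thus for each ball $\Omega$, the sequence $u^n$ is bounded in $L^\infty(I;H^1(\Omega))$ and $\partial_tu^n$ is bounded in $L^\infty(I;H^{-1}(\Omega))$. By Arzel\`a--Ascoli and a diagonal argument, a subsequence converges in $C(I;H^{-1}(\Omega))$ for all $I$ and $\Omega$. Call the limit $u$.

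By Rellich--Kondrashov, $u^n(t)\to u(t)$ in $L^5_{\loc}$ for every $t$. Therefore $q(u^n(t))\to q(u(t))$ and $F(u^n(t))\to F(u(t))$ in $L^1_{\loc}$. Together with the uniform bounds, this gives \eqref{E:weak}. It also allows us to pass to the limit in \eqref{E:duhamel}, by testing against a Schwartz function and using dominated convergence in $s$. So $u$ is a solution.

It remains to check continuity. We have $\|u(t)\|_\infty\leq\liminf\|u^n(t)\|_\infty$, so by Fatou's lemma and \eqref{E:weak}, the left side of \eqref{E:apriori} is finite for $u$. Since
$$
|F(u)|+|\nabla F(u)|\lesssim(1+|u|^4)\bigl(|q(u)|+|\nabla u|\bigr),
$$
it follows that $F(u)\in L^1_{\loc}(\R;H^1_x)$. Thus the integral in \eqref{E:duhamel}, with $t_0=0$, belongs to $C(\R;H^1_x)$.

We conclude as in \cite{Gerard}. Let $u_0:=u(0)$. The bound $(1+|\xi|)|e^{-it|\xi|^2}-1|\lesssim(1+|t|)|\xi|$ and dominated convergence show that $e^{it\Delta}u_0-u_0\in C(\R;H^1_x)$. Hence $h:=u-u_0\in C(\R;H^1_x)$. Finally,
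$$
q(u)=q(u_0)+2h_1+2\Re(\bar u_0h)+|h|^2\in C(\R;L^2_x),
$$
because $u_0\in L^6_x$ and $H^1_x\subset L^2_x\cap L^3_x\cap L^4_x$.
\end{proof}

\section{Stability of linear waves at large times}\label{S:stable}

This section is devoted to the following estimate. Note that $T$ does not depend on $u$ or $s$, and that $t$ may be smaller than $s$.

\begin{proposition}[Stability at large times]\label{P:stable}
There is $\delta_0=\delta_0(\gamma)>0$ with the following property. For each $\varphi\in X_0$ and $0<\delta\leq\delta_0$ there exists $T=T(\varphi,\delta)\geq1$ such that if $u$ is a global smooth solution of \eqref{eq:u} and
$$
D(u(s),L(s)\varphi)\leq\delta\quad\text{for some }s\geq T,
$$
then
$$
D(u(t),L(t)\varphi)\leq2\delta\quad\text{for all }t\geq T.
$$
\end{proposition}

We first derive the two identities on which the proof rests.

\begin{lemma}\label{L:identities}
Let $u$ be a smooth solution of \eqref{eq:u} and let $w(t)=L(t)\varphi$ with $\varphi\in X_0$. Define
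\begin{align*}
\Lambda(t)&:=\int\tfrac q2\,\jb^2w_1+J\cdot\nabla w_2\,dx,\\
\Sigma_{jk}&:=2\Re(\partial_j\bar u\,\partial_ku)+\delta_{jk}\bigl(\tfrac{\gamma+2}2q^2+\tfrac23q^3\bigr).
\end{align*}
Then
\begin{equation}\label{E:Lambda}
\Lambda'(t)=\int\Sigma_{jk}\,\partial_j\partial_kw_2\,dx
\end{equation}
and
\begin{equation}\label{E:expand}
\tfrac12D(u,w)^2=E(u)+\tfrac12\|\varphi\|_X^2-\Lambda-\tfrac16\int q^3\,dx+\Re\int\bar u\,\nabla u\cdot\nabla\bar w\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We first verify \eqref{E:laws}. Write $f:=\gamma q+q^2$, so that $\partial_t\psi=i(\Delta\psi-f\psi)$. Then $\partial_tq=-2\Im(\bar\psi\Delta\psi)=-2\nabla\cdot J$ and
\begin{align*}
\partial_tJ_k&=\Re\bigl(\bar\psi\,\partial_k\Delta\psi-\Delta\bar\psi\,\partial_k\psi\bigr)-|\psi|^2\partial_kf\\
&=\tfrac12\partial_k\Delta q-2\partial_j\Re(\partial_j\bar u\,\partial_ku)-(1+q)(\gamma+2q)\partial_kq.
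\end{align*}
As $(1+q)(\gamma+2q)\partial_kq=\partial_k(\gamma q+\frac{\gamma+2}2q^2+\frac23q^3)$, the last line equals $-\partial_k\jb^2\frac q2-\partial_j\Sigma_{jk}$, as claimed.

Using \eqref{E:laws} and \eqref{E:linlaws}, we now compute
\begin{align*}
\Lambda'(t)=&-\int(\nabla\cdot J)\jb^2w_1+J\cdot\nabla\jb^2w_1\,dx\\
&-\int\tfrac q2\,\jb^2\Delta w_2+\nabla\jb^2\tfrac q2\cdot\nabla w_2\,dx-\int\partial_j\Sigma_{jk}\,\partial_kw_2\,dx.
\end{align*}
After integration by parts, the first two integrals vanish and the third gives \eqref{E:Lambda}.

Next, expanding the squares in \eqref{E:D} yields
$$
\tfrac12D(u,w)^2=E(u)-\tfrac16\int q^3\,dx+\tfrac12\|w\|_X^2-\int\Re(\nabla u\cdot\nabla\bar w)+\gamma qw_1\,dx,
$$
while by \eqref{E:polar},
$$
\Lambda=\int\tfrac12\nabla q\cdot\nabla w_1+J\cdot\nabla w_2+\gamma qw_1\,dx=\int\Re\bigl[(1+\bar u)\nabla u\cdot\nabla\bar w\bigr]+\gamma qw_1\,dx.
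$$
Since $\|w\|_X=\|\varphi\|_X$, this proves \eqref{E:expand}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:stable}]
Let $\delta\leq\frac12$ and $T\geq1$. Write $w(t):=L(t)\varphi$ and $D(t):=D(u(t),w(t))$. Suppose that $D\leq2\delta$ on an interval $I\subset[T,\infty)$ containing $s$.

For $t\in I$, \eqref{E:tri2} gives $\|u(t)\|_\E\lesssim_\varphi1$. By Lemma~\ref{L:cubic} and \eqref{E:decay},
$$
\|q(t)\|_3^3\leq C\delta^3+C_\varphi t^{-3/2},
$$
where $C$ depends only on $\gamma$. In particular, $\|\Sigma(t)\|_1\lesssim_\varphi1$. Using \eqref{E:Lambda} and \eqref{E:decay}, we deduce that
\begin{gather*}
|\Lambda'(t)|\lesssim\|\Sigma\|_1\|\nabla^2w\|_\infty\lesssim_\varphi t^{-3/2},\\
\Bigl|\int\bar u\,\nabla u\cdot\nabla\bar w\,dx\Bigr|\leq\|u\|_6\|\nabla u\|_2\|\nabla w\|_3\lesssim_\varphi t^{-1/2}.
\end{gather*}
Now compare \eqref{E:expand} at the times $t$ and $s$. As $E(u)$ is conserved, the last three estimates give
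$$
D(t)^2\leq D(s)^2+C_0\delta^3+C_1T^{-1/2}\qtq{for all}t\in I,
$$
with $C_0=C_0(\gamma)$ and $C_1=C_1(\gamma,\varphi)$.

Take $\delta_0:=\min\{\frac12,C_0^{-1}\}$, and choose $T$ so large that $C_1T^{-1/2}\leq\delta^2$. The assumption $D\leq2\delta$ on $I$ then improves to $D\leq\sqrt3\,\delta$ on $I$. Since $D$ is continuous and $D(s)\leq\delta$, the largest such interval is both open and closed in $[T,\infty)$, and so is all of it.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Fix $u_+\in X$. For $n\geq1$, let $\delta_n:=2^{-n}\delta_0$ and choose $\varphi_n\in X_0$ with $\|\varphi_n-u_+\|_X\leq\frac14\delta_n$. Let $T_n:=T(\varphi_n,\delta_n)$ be as in Proposition~\ref{P:stable}.

For $w\in X_0$ we have $D(w,w)=\sqrt{\gamma/2}\,\|w\|_4^2$. By \eqref{E:decay}, we may therefore pick $t_n\geq\max\{T_1,\dots,T_n\}$ so that
$$
D\bigl(L(t_n)\varphi_n,L(t_n)\varphi_n\bigr)\leq\tfrac12\delta_n.
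$$
Let $u^n$ be the global smooth solution with $u^n(t_n)=L(t_n)\varphi_n$ provided by Proposition~\ref{P:global}.

For $m\leq n$, \eqref{E:tri1} gives
$$
D\bigl(u^n(t_n),L(t_n)\varphi_m\bigr)\leq\tfrac12\delta_n+\|\varphi_n-\varphi_m\|_X\leq\delta_m.
$$
By Proposition~\ref{P:stable}, $D(u^n(t),L(t)\varphi_m)\leq2\delta_m$ for all $t\geq T_m$. Using \eqref{E:tri1} once more,
\begin{equation}\label{E:uniform}
D\bigl(u^n(t),\ulin(t)\bigr)\leq3\delta_m\qtq{whenever}n\geq m\text{ and }t\geq T_m.
\end{equation}

Taking $m=1$ and recalling \eqref{E:tri2}, we see that $u^n(T_1)$ is bounded in $\E$. Let $u\in C(\R;\E)$ be the global solution given by Corollary~\ref{C:limit}. By \eqref{E:weak} and weak lower semicontinuity of the $L^2_x$-norm, \eqref{E:uniform} yields $D(u(t),\ulin(t))\leq3\delta_m$ for every $m$ and all $t\geq T_m$. Hence
\begin{equation}\label{E:final}
\lim_{t\to\infty}D\bigl(u(t),\ulin(t)\bigr)=0,
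\end{equation}
which contains \eqref{E:H1}.

Finally, by \eqref{E:tri3} and Lemma~\ref{L:correction},
\begin{align*}
d_\E\bigl(u(t),\,\ulin(t)&-\gamma\jb^{-2}|\ulin(t)|^2\bigr)\\
&\lesssim D\bigl(u(t),\ulin(t)\bigr)+\bigl(\|u_+\|_X+\|u_+\|_X^3\bigr)\|\ulin(t)\|_6.
\end{align*}
The right side tends to zero by \eqref{E:final} and Lemma~\ref{L:decay}. This proves \eqref{E:E}, and with it the theorem.\qed

\end{document}
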